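\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\mathrm{card}}
\newcommand{\length}{\mathrm{length}}
\newcommand{\Des}{\mathrm{Des}}

\begin{document}

\title[A cohomological degree principle]
{A cohomological degree principle and the Betti numbers of symmetric
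semi-algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semi-algebraic subset $S$ of $\R^k$, with $\R$ real closed, defined
by $s$ symmetric polynomials of degree at most $d$. Basu and Riener proved that
$b_0(S),\ldots,b_\ell(S)$ can be computed with complexity
$(skd)^{2^{O(d+\ell)}}$. We give a short proof of their theorem. Its main step is
that, for $d\geq 2$, these Betti numbers do not change when all points with more
than $\ell+d+1$ distinct coordinates are deleted from $S$. This comes down to
computing one Hessian and counting the roots of a univariate polynomial. We need
neither representation theory nor the structure theory of Vandermonde varieties.

As a consequence, a partition whose Specht module occurs in $\HH^i(S)$ has length
at most $i+d$. This bound is sharp, and improves the bound $i+2d-2$ of Basu and
Riener.
\end{abstract}

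\maketitle
\tableofcontents

\section{Introduction and Main Results}

In what follows $\R$ is a real closed field and $\D\subset\R$ is an ordered
domain. We write $\HH^i$ for semi-algebraic cohomology with rational coefficients
\cite{DK,BPR}, and $b_i$ for its dimension. This cohomology is invariant under
semi-algebraic homotopy equivalence and under extension of the real closed field.
It is simplicial cohomology for triangulated closed and bounded sets, and
singular cohomology when $\R=\mathbb{R}$.

\subsection{Background and main algorithmic result}

The Betti numbers of a semi-algebraic subset of $\R^k$ can be read from a
triangulation, at a cost doubly exponential in $k$ \cite{SS}. Much better bounds
hold when the defining polynomials are symmetric and of small degree.

\subsubsection{Brief history}
By the degree principle of Timofte \cite{Timofte} and Riener \cite{Riener}, a
non-empty set defined by symmetric polynomials of degree at most $d$, with
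$d\geq2$, contains a point with at most $d$ distinct coordinates. For fixed $d$,
emptiness is therefore decidable in polynomial time. Basu and Riener gave
polynomial time algorithms for the Betti numbers of the orbit space \cite{BR18},
and then for the first few Betti numbers of the set itself \cite{BR22}. Both rest
on the work of Arnold \cite{Arnold}, Givental \cite{Givental} and Kostov
\cite{Kostov} on Vandermonde varieties. So do the later connectivity algorithms
of Riener, Schabert and Vu \cite{RSV}, and the shellability theorem of Lien and
Schabert \cite{LS}.

\subsubsection{Notation}
\begin{notation}
We let $\D[X_1,\ldots,X_k]^{\Sk}_{\leq d}$ be the set of symmetric polynomials
over $\D$ of degree at most $d$. For a finite set $\mathcal{P}$ of polynomials, a
\emph{$\mathcal{P}$-formula} $\Phi$ is a Boolean combination of the conditions
$P=0$, $P>0$, $P<0$ with $P\in\mathcal{P}$, and $\mathcal{R}(\Phi)\subset\R^k$ is
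the set it defines.
\end{notation}

\begin{definition}[Complexity]
As in \cite{BR22}, \emph{complexity} counts arithmetic operations and comparisons
in $\D$. The Boolean operations spent on evaluating $\Phi$ at a vector of signs
are not counted; including them multiplies the bounds by the length of $\Phi$.
\end{definition}

\subsubsection{Main algorithmic result}
Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{Basu and Riener \cite[Theorem 1]{BR22}}]\label{thm:alg}
Let $\ell,d\geq0$. Given a set
$\mathcal{P}\subset\D[X_1,\ldots,X_k]^{\Sk}_{\leq d}$ of $s$ polynomials and a
$\mathcal{P}$-formula $\Phi$, one can compute
\[
b_0(\mathcal{R}(\Phi)),\ldots,b_\ell(\mathcal{R}(\Phi))
\]
with complexity $(skd)^{2^{O(d+\ell)}}$. When $\D=\Z$ and the input coefficients
have at most $\tau$ bits, the bit-complexity is $(\tau skd)^{2^{O(d+\ell)}}$.
\end{theorem}

Since $d$ is only an upper bound on the degrees, \emph{we assume from now on that
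$d\geq2$}.

\subsubsection{New ideas}
We obtain Theorem~\ref{thm:alg} by extending the degree principle to cohomology.

\begin{notation}
Let $p_j=X_1^j+\cdots+X_k^j$ and $\nu_d=(p_1,\ldots,p_d):\R^k\to\R^d$. The fibers
of $\nu_d$ are the \emph{Vandermonde varieties}. We call a semi-algebraic set
\emph{$d$-saturated} if it is a union of fibers of $\nu_d$. We denote by
$A_m\subset\R^k$ the closed set of points with at most $m$ distinct coordinates.
\end{notation}

A symmetric polynomial of degree at most $d$ is a polynomial in $p_1,\ldots,p_d$.
Hence the set $\mathcal{R}(\Phi)$ in Theorem~\ref{thm:alg} is $d$-saturated.

\begin{theorem}[Cohomological degree principle]\label{thm:degree}
Let $m\geq d\geq2$, and let $S\subset\R^k$ be $d$-saturated. Then
\[
\HH^i(S,S\cap A_m)=0\quad\text{for } i\leq m-d.
\]
Thus the restriction map $\HH^i(S)\to\HH^i(S\cap A_m)$ is bijective for $i<m-d$
and injective for $i=m-d$.
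\end{theorem}

The set $S$ need not be closed or bounded. For $m=d$ the theorem says that every
semi-algebraically connected component of $S$ meets $A_d$, which gives the degree
principle.

\subsection{Representation-theoretic results}
The other main result of \cite{BR22} restricts the irreducible constituents of
the $\Sk$-module $\HH^i(S)$. Our algorithm does not use it, but a stronger form
follows quickly from Theorem~\ref{thm:degree}. For a partition $\lambda\vdash k$,
let $\mathbb{S}^\lambda$ be its Specht module and ${}^t\lambda$ its transpose.

\begin{theorem}\label{thm:rep}
Let $d\geq2$, and let $S\subset\R^k$ be $d$-saturated. If $\mathbb{S}^\lambda$
occurs in $\HH^i(S)$, then
\begin{enumerate}
\item[(a)] $\length(\lambda)\leq i+d$;
\item[(b)] $\length({}^t\lambda)\leq k-i+d-1$.
\end{enumerate}
\end{theorem}

The bounds in \cite[Theorem 4]{BR22}, proved there for sets given by closed
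formulas, are $i+2d-2$ and $k-i+d$. Part (a) is sharp for all $i$ and $d$
(Remark~\ref{rem:sharp}). For a single Vandermonde variety,
\cite[Theorem 5(b)]{BR22} has the better bound $k-i$ in Part (b). We neither use
nor reprove that auxiliary bound.

\subsection{Comparison with prior work}
The proof of Theorem~\ref{thm:alg} in \cite{BR22} is the only earlier one that we
know. We keep three of its ideas: the Leray spectral sequence of $\nu_d$, a
formula of Davis for the homology of a space with a reflection group action, and
triangulation in a space of dimension $O(d+\ell)$. The rest is replaced as
follows.
\begin{enumerate}
\item The vanishing theorem of \cite{BR22} uses the contractibility theorem of
Arnold, Givental and Kostov, the theory of monotone cells \cite{BGV}, and nerves
of coverings of spheres. We use only Proposition~\ref{prop:morse}, which is
proved directly.
\item In \cite{BR22} the Betti numbers are assembled from Solomon modules, which
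a recursive algorithm decomposes into Specht modules. We count permutations by
their descents, and prove the elementary form of Davis' formula that this
requires (Proposition~\ref{prop:davis}).
\item The reduction of dimension in \cite{BR22} uses Arnold's description of the
extrema of $p_{d+1}$, blow-up complexes and quantifier elimination. It is
preceded by the Gabrielov--Vorobjov approximation \cite{GV} over a field of
Puiseux series. We use one linear map (Lemma~\ref{lem:embed}) and one barycentric
subdivision (Lemma~\ref{lem:model}).
\end{enumerate}
No result of \cite{BR22} or \cite{BR18} is used. We rely on textbook facts and on
the general triangulation algorithm, and state them where they are needed.

Section~\ref{sec:chambers} treats arbitrary symmetric sets.
Section~\ref{sec:outline} has an outline and two examples.
Theorems~\ref{thm:degree} and~\ref{thm:rep} are proved in
Section~\ref{sec:proofs1}, and Theorem~\ref{thm:alg} in
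Section~\ref{sec:proofs2}.

\section{Weyl chambers and descents}\label{sec:chambers}

In this section $X\subset\R^k$ is any semi-algebraic set that is stable under
permutations of the coordinates.

\subsection{Weyl chambers and simplicial models}

\begin{notation}
Put $[n]=\{1,\ldots,n\}$ and $g_i(x)=x_{i+1}-x_i$. The Weyl chamber
$\W=\{x_1\leq\cdots\leq x_k\}$ is the disjoint union of its faces
\[
F_T=\{x\mid g_i(x)>0\text{ for }i\in T,\ g_i(x)=0\text{ for }i\notin T\},
\qquad T\subset[k-1].
\]
Cutting $[k]$ after each element of $T$ divides it into $\card(T)+1$ intervals,
the \emph{blocks} of $T$. Let $G_T\subset\Sk$ be the subgroup preserving each
block.
\end{notation}

Every orbit meets $\W$ exactly once, and every point of $F_T$ has stabilizer
$G_T$. The set $\W\cap A_m$ is the union of the $F_T$ with $\card(T)<m$.

\begin{definition}
A \emph{model} of $X$ is a finite simplicial complex $K$, with a label
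$T(\sigma)\subset[k-1]$ on each simplex, which has a semi-algebraic embedding
$|K|\subset X\cap\W$ such that each open simplex $\sigma$ lies in
$F_{T(\sigma)}$, and $\Sk\cdot|K|$ is a semi-algebraic deformation retract of
$X$.
\end{definition}

\begin{lemma}\label{lem:model}
Suppose that a semi-algebraic homeomorphism identifies $X\cap\W$ with the union
of a set $\Sigma$ of open simplices of a finite simplicial complex $L$, and that
each $\sigma\in\Sigma$ lies in a single face $F_{T(\sigma)}$. Let $K$ be the
complex of chains $\sigma_0<\cdots<\sigma_p$ in $\Sigma$ for the face order, each
labelled by $T(\sigma_p)$. Then $K$ is a model of $X$.
\end{lemma}

\begin{proof}
Realize $K$ in the barycentric subdivision of $L$. A point of $\sigma\in\Sigma$
is uniquely a convex combination $\sum_jt_j\hat\sigma_j$, with all $t_j>0$, of
the barycenters of a chain $\sigma_0<\cdots<\sigma_p=\sigma$ in $L$. For
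$0\leq u\leq1$, multiply by $1-u$ those $t_j$ with $\sigma_j\notin\Sigma$, and
rescale the coefficients to have sum $1$. This is the usual deformation
retraction $r_u$ of $X\cap\W$ onto $|K|$. The coefficient of $\hat\sigma$ remains
positive, so the point stays in $\sigma$ and keeps its stabilizer. Hence
$wx\mapsto w\,r_u(x)$, for $w\in\Sk$ and $x\in X\cap\W$, is well defined on $X$.
It is continuous because the sets $X\cap w\W$ form a finite closed cover of $X$.
\end{proof}

By the semi-algebraic triangulation theorem \cite[Theorem 5.43]{BPR}, applied
after identifying $\R^k$ with an open ball, such a pair $(L,\Sigma)$ always
exists. So every $X$ has a model.

\subsection{Descents and the formula of Davis}

\begin{notation}
For $w\in\Sk$ let $\Des(w)=\{i\mid w(i)>w(i+1)\}$, and let $\beta(T)$ be the
number of $w$ with $\Des(w)=T$. Let $M_T$ be the permutation module of functions
$\Sk\to\Q$ that are constant on each coset $wG_T$. Note that $T'\subset T$
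implies $M_{T'}\subset M_T$.
\end{notation}

The coset $wG_T$ consists of the rearrangements of the word $w(1)\cdots w(k)$
within the blocks of $T$. Exactly one of them has all its descents in $T$, namely
the one that increases on each block, and it is the lexicographically first
element of the coset. Inclusion--exclusion now gives the classical formula
\cite[\S2.2]{Stanley}
\begin{equation}\label{eqn:beta}
\beta(T)=\sum_{T'\subset T}(-1)^{\card(T\setminus T')}\frac{k!}{\card(G_{T'})}.
\end{equation}

Let $K$ be a model of $X$. If $\sigma'$ is a face of $\sigma$, then it lies in
the closure of $F_{T(\sigma)}$, so $T(\sigma')\subset T(\sigma)$. Therefore
\[
K^T=\{\sigma\in K\mid T\not\subset T(\sigma)\}
\]
is a subcomplex. Part (b) below is due to Davis \cite{Davis}. For bases of the
kind used in the proof, see Solomon \cite{Solomon} and \cite{DDJO}.

\begin{proposition}\label{prop:davis}
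Let $K$ be a model of $X$. Then:
\begin{enumerate}
\item[(a)] the $\Sk$-module $\HH^i(X)$ is a subquotient of
$\bigoplus_{\sigma\in K}M_{T(\sigma)}$;
\item[(b)] $b_i(X)=\sum_{T\subset[k-1]}\beta(T)\,b_i(K,K^T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The simplices $w\sigma$, for $\sigma\in K$ and $w\in\Sk/G_{T(\sigma)}$,
triangulate $\Sk\cdot|K|$. Orient the simplices of $K$ and transport these
orientations to their translates. A cochain $c$ is then the same as a family of
functions $c_\sigma\in M_{T(\sigma)}$, where $c_\sigma(w)=c(w\sigma)$. Its
coboundary is given by the incidence numbers of $K$:
\begin{equation}\label{eqn:cob}
(\delta c)_\sigma=\sum_{\sigma'}[\sigma:\sigma']\,c_{\sigma'}.
\end{equation}
This proves (a).

Let $e_w$ be the indicator function of the coset $wG_{\Des(w)}$. It lies in $M_T$
whenever $\Des(w)\subset T$. Moreover $e_w(w)=1$, and $e_w(w')=0$ if $w'$
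precedes $w$ lexicographically. As $w,w'$ run over the permutations with all
descents in $T$, which represent the cosets of $G_T$, the matrix $(e_w(w'))$ is
thus unitriangular. So $\{e_w\mid\Des(w)\subset T\}$ is a basis of $M_T$, for
every $T$.

Expand each $c_\sigma$ in this basis. The coefficients of a fixed $e_w$ form an
arbitrary cochain of $K$ supported on the simplices with
$\Des(w)\subset T(\sigma)$, that is, a cochain of $(K,K^{\Des(w)})$. By
\eqref{eqn:cob}, the cochain complex of $\Sk\cdot|K|$ is therefore isomorphic to
$\bigoplus_{w\in\Sk}C^*(K,K^{\Des(w)})$ as a complex of vector spaces. This
proves (b).
\end{proof}

\section{Outline of our method and two examples}\label{sec:outline}

\subsection{Outline of the proofs}
The points of a Vandermonde variety with exactly $n>d$ distinct coordinates form
a manifold of dimension $n-d$. We show that it has no homology in positive
degrees, by exhausting it with sublevel sets of functions whose critical points
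are all minima. By duality, deleting the manifolds with $n>m$ does not affect
cohomology in degrees below $m-d$. Since $\nu_d$ is proper, this passes from the
fibers to any $d$-saturated set, which is Theorem~\ref{thm:degree}.

For fixed $m$, the set $\W\cap A_m$ has polynomially many faces and embeds in
$\R^{2m}$. One triangulation in $\R^{2m}$ then gives a model of $S\cap A_m$, and
Proposition~\ref{prop:davis} gives the Betti numbers.

\subsection{Examples}
Both of the following sets are also discussed in \cite{BR22}.

\begin{example}
Let $d=2$, $k\geq3$, and let $S$ be the $(k-2)$-sphere $\{p_1=0,\ p_2=1\}$. The
hyperplanes $x_i=x_j$ triangulate $S$, and $S\cap A_m$ is the $(m-2)$-skeleton.
Here Theorem~\ref{thm:degree} is the familiar comparison between a complex and
its skeleta.
\end{example}

\begin{example}
The set $S=\{0,1\}^k$ has a model with $k+1$ vertices: two labelled $\emptyset$,
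and one labelled $\{i\}$ for each $i\in[k-1]$. Since $\beta(\emptyset)=1$ and
$\beta(\{i\})=\binom ki-1$, Proposition~\ref{prop:davis} gives
\[
b_0(S)=(k+1)+\sum_{i=1}^{k-1}\left(\binom ki-1\right)=2^k.
\]
The exponential size of the Betti number comes entirely from the weights
$\beta(T)$.
\end{example}

\section{Proofs of Theorems~\ref{thm:degree} and~\ref{thm:rep}}
\label{sec:proofs1}

\subsection{Preliminary results}

\subsubsection{Reduction to the real numbers}
It suffices to prove both theorems for $\R=\mathbb{R}$. Indeed, write
$S=\nu_d^{-1}(Y)$ and replace the coefficients in a formula for $Y$ by parameters
$c$. This places $S$ in a family $(S_c)$ of $d$-saturated sets defined over the
field $\mathbb{R}_{\mathrm{alg}}$ of real algebraic numbers. By Hardt's theorem
\cite[Theorem 9.3.2]{BCR}, the parameter space has a finite semi-algebraic
partition, over each part of which $(S_c\cap\W)$ is semi-algebraically trivial,
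compatibly with the subsets $S_c\cap F_T$. The partition and the trivializations
are defined over $\mathbb{R}_{\mathrm{alg}}$ and extend to $\R$.

Hence, for some real algebraic $c$, there is a face-preserving semi-algebraic
homeomorphism $S\cap\W\to S_c\cap\W$ over $\R$. It extends by symmetry to an
equivariant homeomorphism $S\to S_c$ respecting every $A_m$. Finally, the
$\Sk$-modules $\HH^*(S_c)$ and $\HH^*(S_c,S_c\cap A_m)$ are the same over
$\R$, $\mathbb{R}_{\mathrm{alg}}$ and $\mathbb{R}$.

\subsubsection{Standard facts}
For the rest of this section $\R=\mathbb{R}$. We use the following.
\begin{enumerate}
\item[(F1)] \emph{Morse theory} \cite[\S3]{Milnor}. Let $c$ be a regular value of
a smooth function $f$ on a manifold. If $\{f\leq c\}$ is compact and all critical
points in it have positive definite Hessian, then it has the homotopy type of a
finite set.
\item[(F2)] \emph{Lefschetz duality} \cite[\S6.2]{Spanier}. If $A\subset B$ are
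compact semi-algebraic sets and $B\setminus A$ is an orientable manifold of
dimension $e$ without boundary, then $\HH^j(B,A)\cong\HH_{e-j}(B\setminus A)$.
\item[(F3)] \emph{The Vietoris--Begle theorem for pairs}. Let $f:S\to Y$ be a
proper continuous semi-algebraic map, and $A$ a closed semi-algebraic subset of
$S$. If $\HH^j(f^{-1}(y),f^{-1}(y)\cap A)=0$ for all $y\in Y$ and $j\leq e$, then
$\HH^j(S,A)=0$ for $j\leq e$.
\end{enumerate}
Fact (F3) is read off from the Leray spectral sequence of $f$, with coefficients
in the constant sheaf on $S\setminus A$ extended by zero. The stalks of the
higher direct images are the relative groups of the fibers, because $f$ is a
closed map of metrizable spaces \cite[II.4.17]{Godement}. Local compactness is
not required.

\subsubsection{The strata of a Vandermonde variety}
The set $Z$ below is known to be a cell when it is non-empty; see
\cite{Arnold,Givental,Kostov} and \cite[\S4.1]{BR22}. We need much less, and give
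a direct proof. The use of Morse theory on these varieties goes back to Arnold
and Givental, and the final sign argument is a standard one for Chebyshev systems
\cite{KS}.

\begin{proposition}\label{prop:morse}
Let $n>d\geq2$, let $a_1,\ldots,a_n>0$, and let $y\in\mathbb{R}^d$. Then
\[
Z=\Big\{x\in\mathbb{R}^n\ \Big|\ x_1<\cdots<x_n,\
\sum_{i=1}^na_ix_i^j=y_j\text{ for }1\leq j\leq d\Big\}
\]
is an orientable manifold of dimension $n-d$, possibly empty, and $\HH_j(Z)=0$
for $j>0$.
\end{proposition}

\begin{proof}
The differentials of the $d$ equations span the space of forms
$\sum_ia_i\varphi(x_i)\,dx_i$, where $\varphi$ is a polynomial of degree less
than $d$. As the $x_i$ are distinct, such a form vanishes only if $\varphi=0$. So
$Z$ is a regular level set, and hence an orientable manifold of dimension $n-d$.
A vector $v$ is tangent to $Z$ at $x$ exactly when
\begin{equation}\label{eqn:tangent}
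\sum_{i=1}^na_i\varphi(x_i)v_i=0\quad\text{whenever }\deg\varphi<d.
\end{equation}

Fix $\eps>0$. The equation with $j=2$ shows that
$Z_\eps=\{x\in Z\mid g_i(x)\geq\eps\text{ for all }i\}$ is compact. For a
positive integer $N$ put
\[
f_N(x)=\sum_{i=1}^{n-1}e^{N(\eps-g_i(x))}.
\]

\begin{claim*}
For all large $N$, every critical point of $f_N|_Z$ that lies in $Z_\eps$ has
positive definite Hessian.
\end{claim*}

Let $x$ be a critical point. Put $\mu_i=Ne^{N(\eps-g_i(x))}$ for $0<i<n$, and
$\mu_0=\mu_n=0$. Then $\partial f_N/\partial x_i=\mu_i-\mu_{i-1}$, so by the
Lagrange multiplier rule there is a polynomial $q$ with $\deg q<d$ and
\begin{equation}\label{eqn:lagrange}
\mu_i-\mu_{i-1}=a_iq(x_i),\qquad1\leq i\leq n.
\end{equation}
The Hessian of $f_N|_Z$ at $x$ is the restriction to $T_xZ$ of the Hessian of the
Lagrangian $f_N-\sum_ia_iQ(x_i)$, where $Q'=q$. Its value on $v$ is
\begin{equation}\label{eqn:hessian}
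N\sum_{i=1}^{n-1}\mu_i(v_{i+1}-v_i)^2-\sum_{i=1}^na_iq'(x_i)v_i^2.
\end{equation}

Suppose that the claim fails. Then for infinitely many $N$ there are
$x\in Z_\eps$, a unit vector $v$ and a pair $(\mu,q)\neq0$ with all $\mu_i\geq0$,
such that \eqref{eqn:tangent} and \eqref{eqn:lagrange} hold and
\eqref{eqn:hessian} is at most $0$. These conditions are unchanged when $(\mu,q)$
is multiplied by a positive number, so we may take $(\mu,q)$ of norm $1$. Now
divide \eqref{eqn:hessian} by $N$ and pass to a convergent subsequence. The limit
$(x,v,\mu,q)$ has $x\in Z_\eps$, $v\neq0$ and $(\mu,q)\neq0$. It satisfies
\eqref{eqn:tangent}, \eqref{eqn:lagrange} and
\begin{equation}\label{eqn:slack}
\mu_i(v_{i+1}-v_i)=0,\qquad0<i<n.
\end{equation}
Also $q\neq0$, since otherwise \eqref{eqn:lagrange} would force $\mu=0$.

Cut $[n]$ after each index $i$ with $\mu_i=0$, obtaining intervals
$I_1,\ldots,I_r$. Summing \eqref{eqn:lagrange} over one of these intervals $I$
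gives $\sum_{i\in I}a_iq(x_i)=0$, so $q$ has a root in the convex hull of
$\{x_i\mid i\in I\}$. These $r$ hulls are disjoint, whence $r<d$. On the other
hand, $v$ is constant on each $I$ by \eqref{eqn:slack}. Placing at most one root
in each of the $r-1$ gaps between the hulls, we find a polynomial $\varphi$ of
degree less than $r$ such that $\varphi(x_i)v_i>0$ whenever $v_i\neq0$. This
contradicts \eqref{eqn:tangent} and proves the claim.

Take $N$ so large that the claim holds and $ne^{-N\eps}\leq1/2$, and choose a
regular value $c\in(1/2,1)$ of $f_N|_Z$. Then
\[
Z_{2\eps}\subset\{x\in Z\mid f_N(x)\leq c\}\subset Z_\eps.
\]
The middle set is compact, and by (F1) it has no homology in positive degrees.
Every cycle in $Z$ lies in $Z_{2\eps}$ for some $\eps>0$, so every cycle of
positive dimension is a boundary.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
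Let $V$ be a fiber of $\nu_d$, and put $V_n=V\cap A_n$. These sets are compact.
Let $m<n\leq k$. A point of $V_n\setminus V_{n-1}$ determines an ordered
partition of $[k]$ into $n$ parts, by grouping equal coordinates and ordering the
groups by value. This partition is locally constant on $V_n\setminus V_{n-1}$.
The points with a given partition form a copy of a set $Z$ as in
Proposition~\ref{prop:morse}, the $a_i$ being the sizes of the parts. By (F2),
\[
\HH^j(V_n,V_{n-1})\cong\HH_{n-d-j}(V_n\setminus V_{n-1})=0
\quad\text{for }j<n-d,
\]
and in particular for $j\leq m-d$. Since $V_k=V$, the exact sequences of the
triples $(V_n,V_{n-1},V_m)$ give $\HH^j(V,V_m)=0$ for $j\leq m-d$.

The map $\nu_d$ is proper because $p_2(x)=\|x\|^2$. As
$S=\nu_d^{-1}(\nu_d(S))$, the restriction $S\to\nu_d(S)$ is also proper, and its
fibers are fibers of $\nu_d$. Now apply (F3) with $A=S\cap A_m$.
\end{proof}

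\begin{proof}[Proof of Theorem~\ref{thm:rep}]
(a) By Theorem~\ref{thm:degree}, $\HH^i(S)$ is a submodule of
$\HH^i(S\cap A_{i+d})$. By Proposition~\ref{prop:davis}(a), $\mathbb{S}^\lambda$
then occurs in some $M_T$ where $T$ has at most $i+d$ blocks. By Young's rule
\cite[\S2.11]{Sagan}, $\lambda$ dominates the partition formed by the sizes of
these blocks, so it has at most $i+d$ parts.

(b) A model of $S$ gives a compact semi-algebraic deformation retract
$C\subset S$. The set $S'=\nu_d^{-1}(\nu_d(C))$ is compact and $d$-saturated.
Since $C\subset S'\subset S$, the map $\HH^i(S)\to\HH^i(S')$ is injective. So we
may assume that $S$ is compact. Alexander duality \cite[\S6.2]{Spanier} then
gives an isomorphism of $\Sk$-modules
\[
\HH^i(S)\otimes\mathrm{sign}\cong\widetilde{\HH}_{k-i-1}(\mathbb{R}^k\setminus S),
\]
where the twist records the action on the orientation of $\mathbb{R}^k$. Now
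$\mathbb{S}^\lambda\otimes\mathrm{sign}\cong\mathbb{S}^{{}^t\lambda}$, and
rational $\Sk$-modules are self-dual. Hence $\mathbb{S}^{{}^t\lambda}$ occurs in
$\HH^{k-i-1}(\mathbb{R}^k\setminus S)$. Apply (a) to the $d$-saturated set
$\mathbb{R}^k\setminus S$.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $k=i+d$. The image of $\nu_d$ has non-empty interior, so by Sard's theorem it
contains a regular value. The fiber $V$ over that value is a compact manifold of
dimension $i$, oriented by the orientations of $\mathbb{R}^k$ and $\mathbb{R}^d$.
A permutation multiplies its fundamental class by its sign. So the partition
$(1,\ldots,1)$, of length $i+d$, occurs in $\HH^i(V)$.
\end{remark}

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:proofs2}

The field $\R$ is again arbitrary. Put $S=\mathcal{R}(\Phi)$ and $m=\ell+d+1$. We
compute a model of $S\cap A_m$ by one call to the general triangulation
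algorithm, which we use in the following form.

\begin{theorem*}[{\cite{SS}; see \cite[Theorem 5.43 and Chapter 11]{BPR}}]
Let $\mathcal{Q}\subset\D[U_1,\ldots,U_n]$ consist of $t$ polynomials of degree
at most $e$, where $e\geq2$. With complexity $(te)^{2^{O(n)}}$ one can compute a
semi-algebraic triangulation of the closed unit ball of $\R^n$ on whose open
simplices the members of $\mathcal{Q}$ have constant signs, together with these
signs. For integer coefficients of at most $\tau$ bits, the bit-complexity is
$(\tau te)^{2^{O(n)}}$.
\end{theorem*}

\subsection{Reducing the number of variables}
Let $E_T=\{x\mid g_i(x)=0\text{ for }i\notin T\}$ be the linear span of $F_T$.
Following the usual embedding of a simplicial complex by the moment curve, define
a linear map $\pi:\R^k\to\R^{2m}$ by
\[
\pi(x)=\Big(x_1,\ \sum_{i=1}^{k-1}i\,g_i(x),\ \sum_{i=1}^{k-1}i^2g_i(x),\
\ldots,\ \sum_{i=1}^{k-1}i^{2m-1}g_i(x)\Big).
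\]

\begin{lemma}\label{lem:embed}
The restriction of $\pi$ to $\bigcup_{\card(T)<m}E_T$ is a homeomorphism onto its
image.
\end{lemma}

\begin{proof}
Suppose that $x,x'$ lie in this union and $\pi(x)=\pi(x')$. The numbers
$g_i(x-x')$, of which at most $2m-2$ are non-zero, give a linear relation among
the vectors $(i,i^2,\ldots,i^{2m-1})$. Any $2m-1$ or fewer of these vectors are
independent, by the Vandermonde determinant. So all $g_i(x-x')$ vanish, and
$x_1=x_1'$ gives $x=x'$. The inverse is continuous, being linear on each of the
finitely many subspaces $\pi(E_T)$.
\end{proof}

The map $\theta(u)=u/(1-\|u\|^2)$ is a semi-algebraic homeomorphism from the open
unit ball onto $\R^{2m}$. So $\iota=\theta^{-1}\circ\pi$ embeds $\W\cap A_m$ in
this ball. For $\card(T)<m$, choose a linear map $\rho_T:\R^{2m}\to E_T$ with
rational entries such that $\rho_T\circ\pi$ is the identity on $E_T$. Then
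$u\in\iota(S\cap F_T)$ if and only if
\begin{equation}\label{eqn:member}
\|u\|<1,\quad\pi(\rho_Tu)=u,\quad g_i(\rho_Tu)>0\ \ (i\in T),\quad
\Phi(\rho_T\theta(u)).
\end{equation}
These conditions are decided by the signs of the polynomials
\[
1-\|U\|^2,\qquad g_i(\rho_TU)\ \ (i\in T),\qquad
(1-\|U\|^2)^dP(\rho_T\theta(U))\ \ (P\in\mathcal{P}),
\]
and of the coordinates of $\pi(\rho_TU)-U$. Multiply these polynomials by
positive integers so that their coefficients lie in $\D$, and call the resulting
family $\mathcal{Q}_T$. It has at most $s+3m$ members, of degree at most $2d$.

\subsection{The algorithm and its complexity}

\begin{algo}[The first $\ell+1$ Betti numbers]\label{alg:betti}\mbox{}

\noindent\textbf{Input:} $\mathcal{P}$ and $\Phi$ as in Theorem~\ref{thm:alg}.

\noindent\textbf{Output:} $b_0(S),\ldots,b_\ell(S)$.

\noindent\textbf{Procedure:} Let $T$ range over the subsets of $[k-1]$ with
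$\card(T)<m$.
\begin{enumerate}
\item Compute $\mathcal{Q}=\bigcup_T\mathcal{Q}_T$.
\item Compute a triangulation $L$ of the closed unit ball of $\R^{2m}$, with
constant signs of $\mathcal{Q}$ on its open simplices.
\item Label by $T$ each open simplex on which \eqref{eqn:member} holds. Form the
complex $K$ of chains of labelled simplices, and give each chain the label of its
largest element.
\item For $0\leq i\leq\ell$, output $\sum_T\beta(T)\,b_i(K,K^T)$, computing
$\beta(T)$ by \eqref{eqn:beta}.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
\emph{Correctness.} By Lemma~\ref{lem:embed} the sets $\iota(S\cap F_T)$ are
disjoint, so a simplex of $L$ receives at most one label, and $\iota$ identifies
$S\cap A_m\cap\W$ with the union of the labelled simplices. By
Lemma~\ref{lem:model}, $K$ is a model of $S\cap A_m$. All its labels have fewer
than $m$ elements, so $K^T=K$ when $\card(T)\geq m$. By
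Proposition~\ref{prop:davis}(b), the output of Algorithm~\ref{alg:betti} is
therefore $b_i(S\cap A_m)$. This equals $b_i(S)$ by Theorem~\ref{thm:degree},
since $i\leq\ell<m-d$.

\emph{Complexity.} There are at most $k^m$ sets $T$, and each $P\in\mathcal{P}$
has at most $(k+1)^d$ monomials. So Step 1, which consists of linear algebra and
substitutions, takes $s(kd)^{O(m)}$ operations. The family $\mathcal{Q}$ has at
most $k^m(s+3m)$ members, of degree at most $2d$ in $2m$ variables. Hence the
cost of Step 2 and the number of simplices of $L$ are bounded by some
$B=(skd)^{2^{O(m)}}$.

A chain in $L$ has at most $2m+1$ elements, so $K$ has at most $B^{2m+1}$
simplices. Steps 3 and 4 consist of listing these chains and, for each $T$,
computing ranks of matrices of at most this size with entries $0,\pm1$, and at
most $2^m$ multinomial coefficients bounded by $k!$. This takes $(kB)^{O(m)}$
operations, even when counted in bits. As $m=\ell+d+1$, the total is
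$(skd)^{2^{O(d+\ell)}}$.

Finally let $\D=\Z$. By Cramer's rule we can choose $\rho_T$ so that its entries
have numerators and a common denominator of $O(m^2\log2k)$ bits. The integers in
Step 1 then have $\tau+O(m^3\log2k)$ bits. The bit bound for triangulation now
gives the total $(\tau skd)^{2^{O(d+\ell)}}$.
\end{proof}

\end{document}
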